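\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\re}{Re}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title[A short proof for a sieve problem]{A short proof of Weingartner's asymptotic formula for a sieve problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the integers in which each prime factor is at most $\theta(m)$, where $m$ is the part of the
integer made up of smaller primes. For $\theta(n)\asymp n^a$ with $a\ge 1$, Weingartner proved that there are
$c_\theta x(\log x)^{-\lambda_a}(1+O(1/\log x))$ such integers up to $x$, and he gave explicit bounds for $\lambda_a$.
His proof is computer-assisted and depends on earlier results about integers with dense divisors.
We give a short proof of the full theorem which needs neither a computer nor those results.
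\end{abstract}
\maketitle

\section{Introduction}

Given $\theta:\mathbb{N}\to\mathbb{R}\cup\{\infty\}$, let $\B=\B_\theta$ consist of $1$ and the integers
$p_1^{\alpha_1}\cdots p_k^{\alpha_k}$, with primes $p_1<\dots<p_k$, such that
\begin{equation}\label{Bdef}
p_{j+1}\le\theta(p_1^{\alpha_1}\cdots p_j^{\alpha_j})\qquad(0\le j<k),
\end{equation}
and let $B(x)=\#(\B\cap[1,x])$. The choice $\theta(n)=2n$ gives the integers with $2$-dense divisors,
and $\theta(n)=\sigma(n)+1$ gives the practical numbers.

In these two cases Saias \cite{Saias}, sharpening work of Tenenbaum \cite{Ten86}, showed that $B(x)\asymp x/\log x$,
and Weingartner \cite{PDD} obtained an asymptotic formula. In \cite{SPA}, Weingartner proved that $\B$ has a natural
density for every $\theta$. The main estimate of that paper, \cite[Theorem 3]{SPA}, is an asymptotic formula
for $B(x)$ when $\theta(n)\asymp n^a$ and $a\ge1$.

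The crux of its proof is to show that a certain entire function, depending on $a$, has only one zero in a half-plane
\cite[Lemma 9]{SPA}. This is done with machine-derived formulas for Buchstab's function, a table from \cite{CG},
and separate treatments of $a\ge10$ and $a\le10$. The second of these requires a numerical bound for an oscillatory
integral over a two-dimensional range of parameters. The later work of Sarajian and Weingartner \cite{SW}
relies on the same lemma for $a>1$. The positivity of the leading constant is deduced in \cite{SPA} from \cite{PDD},
and so from the lower bound of Saias.

The purpose of this note is to give a simpler proof, which treats all $a\ge 1$ together and can be checked by hand.
From number theory it takes only Mertens' estimates and the textbook facts on integers without small prime factors
stated in Section \ref{prelim}.

\section{Statement of results}

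Write $P^+(n)$ and $P^-(n)$ for the greatest and least prime factors of $n$, with $P^+(1)=1$ and $P^-(1)=\infty$.
We adopt the normalization of \cite{SPA},
\begin{equation}\label{theta}
\theta(n)\ge\max(2,P^+(n))\qquad(n\ge1),
\end{equation}
and put
$$V(y)=\prod_{p\le y}\Bigl(1-\frac1p\Bigr),\qquad L=\sum_{n\in\B}\frac{V(\theta(n))}{n}.$$
Terms with $\theta(n)=\infty$ are read as zero. We need the density theorem \cite[Theorem 1]{SPA},
and include its proof, which is a condensed form of the original one.

\begin{theorem}[Weingartner]\label{density}
If \eqref{theta} holds, then $L\le1$, and for $x\ge 1$
$$B(x)=(1-L)x+O\Biggl(1+x\sum_{n\in\B}\frac{1}{n\log\theta(n)}
\exp\Bigl(-\frac{\max(0,\log(x/n))}{3\log\theta(n)}\Bigr)\Biggr).$$
The error term is $o(x)$.
\end{theorem}

Our subject is the following result, \cite[Theorem 3]{SPA}. Here $\omega$ is Buchstab's function
and $\gamma$ is Euler's constant.

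\begin{theorem}[Weingartner]\label{main}
Let $a\ge1$. The equation
\begin{equation}\label{lambdaeq}
s+\frac{e^{-\gamma}}{a(a+1)^s}+s\int_1^\infty\frac{\omega(u)-e^{-\gamma}}{(au+1)^{s+1}}\,du=0
\end{equation}
has exactly one solution $s=-\lambda_a$ in $[-1,0)$, and
\begin{equation}\label{bounds}
-\frac{0.16}{a}<ae^\gamma\lambda_a-1-\frac{e^{-\gamma}\log(a+1)}{a}<\frac{\log^2(a+1)}{a^2}.
\end{equation}
If \eqref{theta} holds and $\theta(n)\asymp n^a$, then for some $c_\theta>0$
\begin{equation}\label{asymp}
B(x)=\frac{c_\theta x}{(\log x)^{\lambda_a}}\Bigl(1+O\Bigl(\frac1{\log x}\Bigr)\Bigr)\qquad(x\ge2).
\end{equation}
\end{theorem}

The proof also gives $\lambda_a\le1/a$. From \cite{PDD,SPA} we keep the factorization in Lemma \ref{factor},
the integral equation it leads to, the use of Rouch\'e's theorem, and the successive improvement of an upper bound
for $B(x)$. There are four simplifications.
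\begin{itemize}
\item We count the roots of \eqref{lambdaeq} in the half-plane $\re s\ge-1-1/a$. On its boundary a rescaling removes
$a$ from the estimate, and it remains to evaluate one convex function at two points (Lemma \ref{zero}).
This step and \eqref{bounds} use no values of $\omega$ other than $\omega(u)=1/u$ on $[1,2]$.
\item The integral equation comes from one termwise comparison (Lemma \ref{inteq}), in place of the four
approximations in \cite[Lemmas 5--8]{SPA}.
\item We divide out the real root at the start, a device familiar from delay differential equations (see \cite{DSS}).
An upper bound (Lemma \ref{stable}) then replaces the asymptotic analysis of an auxiliary function and its derivative
in \cite[Lemmas 10 and 11]{SPA}.
\item For $c_\theta>0$ it suffices that $\sum_{n\in\B}1/n$ diverges, and this follows from Fatou's lemma
(Lemma \ref{diverge}).
\end{itemize}

\section{Preliminaries}\label{prelim}

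Recall that $\omega(u)=0$ for $u<1$, that $\omega(u)=1/u$ on $[1,2]$, and that $\omega$ is continuous on $[1,\infty)$
with $(u\omega(u))'=\omega(u-1)$ for $u>2$. Throughout,
$$c=e^{-\gamma}=0.56145\ldots,\qquad d=2c-1=0.12291\ldots,$$
$$W(u)=\omega(u)-c\quad(u\in\mathbb{R}),\qquad R(u)=\int_u^\infty W(v)\,dv .$$
Let $N(x,y)$ be the number of integers $m$ with $1<m\le x$ and $P^-(m)>y$.
We quote two standard estimates from \cite[Chapter III.6]{Ten}. The first is
$W(u),\,\omega'(u)\ll e^{-u}$ for $u\ge1$. The second, contained in \cite[Corollary III.6.7.6]{Ten}, is
\begin{equation}\label{rough}
N(x,y)=e^\gamma x\,\omega(u)V(y)+O\Bigl(\frac{y}{\log y}+\frac{xe^{-u/3}}{\log^2y}\Bigr),
\qquad u=\frac{\log x}{\log y},
\end{equation}
for $x\ge2y\ge5$. It extends to $x\ge y\ge2$, by Chebyshev's bound when $x<2y$ and by counting odd numbers when $y<5/2$.

\begin{lemma}\label{R}
We have $R(1)=d$ and
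$$\int_1^\infty|R|<0.06,\qquad\int_1^\infty\max(0,-R)<0.03,\qquad\int_1^\infty u|W(u)|\,du<\frac14 .$$
\end{lemma}

\begin{proof}
Integrating $(uW(u))'=W(u-1)$ gives
\begin{equation}\label{WR}
uW(u)=-R(u-1)\qquad(u\ge2).
\end{equation}
Thus $R(1)=d$, and $R(u)=d-\log u+c(u-1)$ on $[1,2]$. This convex function is negative at $3/2$ and at $2$,
and its minimum is $c-\gamma$. Hence
\begin{equation}\label{env}
-0.016<R(u)\le d\max(0,3-2u)\qquad(1\le u\le2).
\end{equation}
For $u\ge2$, \eqref{WR} gives $u|R(u)|\le\int_u^\infty v|W(v)|\,dv=\int_{u-1}^\infty|R|$.
Integrating over $u\ge2$, we get $\int_2^\infty u|R(u)|\,du\le\int_1^\infty(u-1)|R(u)|\,du$, that is,
$$\int_2^\infty|R|\le\int_1^2(u-1)|R(u)|\,du\le\frac d{24}+0.008<0.0132 .$$
By \eqref{env}, the first two integrals in the lemma are therefore at most $d/4+0.016+0.0132$ and $0.016+0.0132$.
By \eqref{WR}, the third equals $\int_1^2|1-cu|\,du+\int_1^\infty|R|<0.19+0.06$.
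\end{proof}

\begin{lemma}\label{sieve}
Let $x>0$, $y\ge2$ and $u=\max(0,\log x)/\log y$. Then
$$\frac{N(x,y)}{x}-V(y)=\frac{W(u)}{\log y}+O\Bigl(\frac{e^{-u/3}}{\log^2y}+\frac{y\,\mathbf 1_{y\le x}}{x\log y}\Bigr)
\ll\frac{e^{-u/3}}{\log y}.$$
\end{lemma}

\begin{proof}
Combine Mertens' formula $V(y)=c/\log y+O(1/\log^2y)$ with \eqref{rough} if $x\ge y$, and with
$N(x,y)=\omega(u)=0$ if $x<y$. For the last bound, note that $y/x\le2^{1-u}$ when $x\ge y$.
\end{proof}

\begin{lemma}\label{factor}
If \eqref{theta} holds, every $m\ge1$ is uniquely of the form $nr$ with $n\in\B$ and either $r=1$ or $P^-(r)>\theta(n)$.
Consequently
\begin{equation}\label{identity}
[x]-B(x)=\sum_{n\in\B}N(x/n,\theta(n)).
\end{equation}
\end{lemma}

\begin{proof}
Since $\theta(n)\ge P^+(n)$, the factor $n$ must be an initial segment $p_1^{\alpha_1}\cdots p_j^{\alpha_j}$
of the factorization of $m$. The conditions say exactly that this segment ends just before the first failure
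of \eqref{Bdef}, or is all of $m$ if there is no failure.
\end{proof}

\section{Proof of Theorem \ref{density}}

Divide \eqref{identity} by $x$. By Lemma \ref{sieve}, the term indexed by $n$ tends to $V(\theta(n))/n$ as $x\to\infty$,
so $L\le1$ by Fatou's lemma. Summing the last bound of Lemma \ref{sieve} over $n$ gives the stated estimate.
Its error term is $o(x)$ by dominated convergence, since $\sum_{n\in\B}1/(n\log\theta(n))\ll L$. \qed

\section{Proof of Theorem \ref{main}}

From now on \eqref{theta} holds, $\theta(n)\asymp n^a$, and implied constants may depend on $\theta$.
Put $b(t)=e^{-t}B(e^t)$. Then
$$\int_1^\infty b(v)\frac{dv}v\ll\sum_{n\in\B}\frac1{n\log2n}\ll L<\infty .$$
As $b(v)\to1-L$, this forces $L=1$.

\begin{lemma}\label{inteq}
If $0\le\nu\le1$ and $b(t)\ll t^{-\nu}$ for $t\ge 1$, then
$$b(t)=-\int_1^\infty b(v)\,W\Bigl(\frac{t-v}{av}\Bigr)\frac{dv}{av}+O(t^{-1-\nu})\qquad(t\ge1).$$
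\end{lemma}

\begin{proof}
Let $x=e^t$, $t_0=t/(1+a)$, and
$$K(v,y)=\frac1yW\Bigl(\frac{t-v}y\Bigr),\qquad \mathcal E(w)=\frac{w}{(t+w)^3}+\frac{e^{-|w-t_0|}}t .$$
We claim that for $n\ge1$ and $w=\max(1,\log n)$,
\begin{equation}\label{term}
\frac{N(x/n,\theta(n))}x=\frac{V(\theta(n))}n+\int_w^\infty K(v,av)e^{-v}\,dv+O\Bigl(\frac{\mathcal E(w)}n\Bigr).
\end{equation}
If $v\ge1$ and $y\asymp v$, then $u=\max(0,t-v)/y$ satisfies $1+u\asymp(t+v)/v$, so
\begin{equation}\label{decay}
(1+u)e^{-u/3}y^{-2}\ll v(t+v)^{-3}.
\end{equation}
In particular $K(v,av)\ll v^2t^{-3}$. This settles \eqref{term} for $n\le2$, where the left side
is $V(\theta(n))/n+O(1/x)$.

Let $n\ge3$ and $y_n=\log\theta(n)=aw+O(1)$. By Lemma \ref{sieve},
$$\frac nxN(x/n,\theta(n))=V(\theta(n))+K(w,y_n)+O(\mathcal E(w)).$$
Indeed, the first error term there is covered by \eqref{decay}. The second occurs only if $w\le t_0+O(1)$,
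and it is then $\ll e^{-2|w-t_0|}/w\ll\mathcal E(w)$, because $t_0\le w(1+|w-t_0|)$.

In the region $y\asymp v\ge1$, the function $K$ jumps by $1/y\ll1/t$ across the line $v+y=t$, and elsewhere its partial
derivatives are $\ll v(t+v)^{-3}$ by \eqref{decay}. Moving from $(w,y_n)$ to $(w,aw)$ and then along $y=av$,
we find for $h\ge0$ that
$$K(w,y_n)-K(w+h,a(w+h))\ll\frac{(1+h)^2w}{(t+w)^3}+\frac{\mathbf 1_{|w-t_0|\le h+O(1)}}{t}.$$
Integrating against $e^{-h}\,dh$ proves \eqref{term}.

Now sum \eqref{term} over $n\in\B$. By \eqref{identity}, the left side gives $1-b(t)+O(1/x)$.
The main terms give $1+\int_1^\infty b(v)K(v,av)\,dv$, the integral being absolutely convergent.
The $n\in\B$ with $j\le w<j+1$ have $\sum1/n\ll b(j+1)\ll j^{-\nu}$, so the total error is
$\ll\sum_{j\ge1}j^{-\nu}\mathcal E(j)\ll t^{-1-\nu}$.
\end{proof}

The signed measure $d\omega$ consists of a unit mass at $1$ and the density $\omega'$ on $(1,\infty)$.
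Let $\mu$ be the image of $d\omega/a$ under $u\mapsto\log(1+au)$. All exponential moments of $|\mu|$ are finite, so
$$M(s)=\int e^{sw}\,d\mu(w)=\frac1a\int_{[1,\infty)}(1+au)^s\,d\omega(u)$$
is entire, and bounded in every left half-plane. Put $\beta=a/(1+a)$ and $\varphi(u)=(1+\beta(u-1))^{s-1}$.
Integration by parts gives
\begin{equation}\label{M}
M(s)=(1+a)^{s-1}\Bigl(\frac c\beta-sJ(s)\Bigr),\qquad J(s)=\int_1^\infty W\varphi=d+\int_1^\infty R\varphi' .
\end{equation}
Thus \eqref{lambdaeq} says that $M(-s)=-s$. For $\re s\le2$ we have $|\varphi(u)|\le u$ and $|\varphi'(u)|\le\beta|s-1|$,
and for $0\le s\le1$ we have $-1\le\varphi'\le0$. Hence Lemma \ref{R} yields
\begin{gather}
|J(s)|<1/4,\qquad|J(s)-d|\le0.06\,\beta|s-1|\qquad(\re s\le2),\label{J}\\
0.06<J(s)<0.153\qquad(0\le s\le1).\label{Jreal}
\end{gather}

\begin{lemma}\label{zero}
The function $s-M(s)$ has exactly one zero $\lambda$ with $\re s\le1+1/a$. This zero is simple, real and positive.
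\end{lemma}

\begin{proof}
Let $\re s=1+1/a=1/\beta$, and put $z=\beta s$ and $r=|z|$, so that $\re z=1$.
Since $(1+a)^{1/a}\le2$, \eqref{M} gives
$$|M(s)/s|\le2\,|c/z-J(s)|.$$
If $r\ge3$, then $|c/z-J(s)|<c/3+1/4<1/2$. If $1\le r\le3$, we use $|2-z|=r$ and $\beta|s-1|\le r$ to get
$$\Bigl|\frac cz-J(s)\Bigr|\le\frac{|c-2d+d(2-z)|}{r}+0.06\,r\le\frac{c-2d}r+d+0.06\,r .$$
The last expression is convex in $r$, and equals $0.498\ldots$ at $r=1$ and $0.408\ldots$ at $r=3$.
So $|M(s)|<|s|$ on the whole line.

Since $M$ is bounded to the left of this line, Rouch\'e's theorem on large half-discs shows that $s-M(s)$ has exactly
one zero there, counted with multiplicity. It is real by conjugation, and $s-M(s)$ changes sign there from negative
to positive. As $M(0)=c/a>0$, the zero is positive.
\end{proof}

\begin{lemma}\label{size}
We have $\lambda\le1/a$, and \eqref{bounds} holds with $\lambda_a=\lambda$.
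\end{lemma}

\begin{proof}
For $0<s\le1$ write $s=cq/a$, $J=J(s)$ and $\xi=\log(1+a)/a$.
By \eqref{M} and the sign change just noted, $\lambda-s$ has the same sign as
\begin{equation}\label{test}
\frac ac(M(s)-s)=e^{cq\xi}\Bigl(1-\frac{qJ}{1+a}\Bigr)-q .
\end{equation}
We test three values of $q$.

(i) Let $q=1/c$, so $s=1/a$. From $\log(1+a)\le\log2+(a-1)/2$ we get $\xi\le\log2-0.19(1-s)$. With \eqref{J} this gives
$$2e^{-\xi}\ge1+0.19(1-s),\qquad\frac{2J}{1+a}\ge sJ\ge d-0.19(1-s).$$
Adding, we obtain $e^{-\xi}+J/(1+a)\ge c$. So \eqref{test} is at most $0$, and $\lambda\le1/a$.

(ii) Let $q=1+c\xi-\eta$, where $\eta=0.16/a$. Then $s<1$. Since $\log2\le\log(1+a)\le2+(1+a)/e^3$, we have
$a+0.22<aq<1.03(1+a)$. The first inequality gives $q(1-\eta)>1$, and the second gives $qJ/(1+a)<\eta$ by \eqref{Jreal}.
So \eqref{test} exceeds $(1+cq\xi)(1-\eta)-q>0$. This is the lower bound in \eqref{bounds}.

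(iii) Let $q=1+c\xi+\xi^2$, and suppose that the upper bound fails, so that $s\le\lambda$. Then $cq\le1$ by (i), whence
$h:=cq\xi\le\xi<0.65$ and $e^h\le1+h+0.63h^2$. As \eqref{test} is non-negative, we have $e^h\ge q$, and the
elementary inequality $\xi^2\le1/(1+a)$ gives
$$q\le e^h-Jq^2\xi^2\le1+cq\xi+(0.2-J)q^2\xi^2 .$$
Since $q-1-cq\xi=\xi^2(1-c^2-c\xi)$, this means that
$$1\le c^2+c\xi+(0.2-J)q^2 .$$
If $a\ge2$, then $\xi<0.55$, $q^2<2.6$ and $J>0.06$, so the right side is less than $0.316+0.309+0.364<1$.
If $a<2$, then $\xi>0.54$, $s>0.44$ and $\beta<2/3$, so $J>0.1$ by \eqref{J}. As $q\le1/c$, the right side is then less than
$0.316+0.365+0.318<1$. Both cases are impossible.
\end{proof}

Lemmas \ref{zero} and \ref{size} prove the assertions of Theorem \ref{main} about $\lambda_a$. For \eqref{asymp} we use the kernel
$$k(y)=\int_{w>y}e^{\lambda w}\,d\mu(w)\qquad(y\ge0),$$
which decays faster than any exponential. Write $(f*g)(z)=\int_0^zf(y)g(z-y)\,dy$ and
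$\widehat f(s)=\int_0^\infty f(z)e^{-sz}\,dz$. The next lemma is an easy case of the Paley--Wiener theorem on
Volterra equations \cite{PW}, and we prove it directly.

\begin{lemma}\label{stable}
Let $0\le\delta\le1$. If $f$ is measurable, $f(z)\ll e^z$ and $f(z)-(k*f)(z)\ll e^{-\delta z}$ for $z\ge0$,
then $f(z)\ll e^{-\delta z}$.
\end{lemma}

\begin{proof}
We have $\widehat k(s)=(\lambda-M(\lambda-s))/s\ll1/(1+|s|)$ for $\re s\ge-2$.
Since $\lambda+1\le1+1/a$, Lemma \ref{zero} shows that
$$1-\widehat k(s)=\frac{M(\lambda-s)-(\lambda-s)}s$$
has no zero with $\re s\ge-1$, and hence none with $\re s\ge-1-\varepsilon$ for some $\varepsilon\in(0,1)$.
In this half-plane $Q=\widehat k^{\,2}/(1-\widehat k)\ll(1+|s|)^{-2}$. So the absolutely convergent integral
$g(y)=\frac1{2\pi i}\int_{\re s=\sigma}Q(s)e^{sy}\,ds$ is independent of $\sigma\ge-1-\varepsilon$ and is $O(e^{\sigma y})$
uniformly in $\sigma$. Thus $g(y)=0$ for $y<0$, $g(y)\ll e^{-(1+\varepsilon)y}$, and $\widehat g=Q$ by Fourier inversion.

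With $E=f-k*f$ we have $\widehat f=(1+\widehat k+Q)\widehat E$ for $\re s>1$, so the continuous functions $f-E$ and $(k+g)*E$
coincide. The lemma follows, because $\int_0^\infty|k(y)+g(y)|e^y\,dy<\infty$.
\end{proof}

The Dirichlet series identity in the next proof, and the sign of the derivatives of its terms, were noted in
\cite[Section 2]{CF}. The reduction by a power of $2$ is from \cite{SPA}.

\begin{lemma}\label{diverge}
The series $\sum_{n\in\B}1/n$ diverges.
\end{lemma}

\begin{proof}
By Mertens' estimate there is a $C\ge2$ with $\sum_{p\le Cn}(\log p)/(p-1)>\log n$ for all $n\ge 1$.
Choose $j$ with $\theta(2^jn)\ge Cn$ for all $n$. Multiplication by $2^j$ maps the set belonging to $n\mapsto Cn$ into
$\B_\theta$, so we may assume that $\theta(n)=Cn$.

Suppose that the series converges, and put $f_n(s)=n^{-s}\prod_{p\le Cn}(1-p^{-s})$.
For $s>1$, Lemma \ref{factor} gives $\zeta(s)=\sum_{n\in\B}f_n(s)\zeta(s)$. Also $\sum_{n\in\B}f_n(1)=L=1$. Hence
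$$\sum_{n\in\B}\frac{f_n(s)-f_n(1)}{s-1}=0\qquad(s>1).$$
As $f_n(s)\ge n^{1-s}f_n(1)$, the terms are at least $-f_n(1)\log n\ge-1/n$, which is summable.
Fatou's lemma now gives $\sum_{n\in\B}f_n'(1)\le0$. But every $f_n'(1)$ is positive, by the choice of $C$.
\end{proof}

We can now prove \eqref{asymp}. Let $G(z)=b(e^z)$ for $z\ge0$ and $G(z)=0$ for $z<0$, and put
$$F(z)=\int_z^\infty G(y)\,dy,\qquad H(z)=e^{\lambda z}F(z).$$
Both $F$ and $G$ are bounded. Writing $H'$ for the right derivative, we have
\begin{equation}\label{GH}
e^{\lambda z}G(z)=\lambda H(z)-H'(z).
\end{equation}
Suppose that $b(t)\ll t^{-\nu}$, where $0\le\nu\le\lambda$. Substituting $-W(U)=\int_{u>U}d\omega(u)$ in Lemma \ref{inteq}
and changing the order of integration, we get
$$G(z)=\int F(z-w)\,d\mu(w)+O(e^{-(1+\nu)z})\qquad(z\ge0).$$
Let $\delta=1+\nu-\lambda\in[0,1]$. Since $\lambda=M(\lambda)=\int e^{\lambda w}\,d\mu(w)$, \eqref{GH} becomes
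\begin{align*}
H'(z)&=\int\bigl(H(z)-H(z-w)\bigr)e^{\lambda w}\,d\mu(w)+O(e^{-\delta z})\\
&=\int_0^\infty k(y)H'(z-y)\,dy+O(e^{-\delta z}).
\end{align*}
The range $y>z$ contributes $O(e^{-z})$, as $H'$ is bounded on $(-\infty,0)$. So Lemma \ref{stable} gives
\begin{equation}\label{final}
H'(z)\ll e^{-(1+\nu-\lambda)z}\qquad(z\ge0).
\end{equation}

We apply \eqref{final} three times. The trivial choice $\nu=0$ gives $H(z)\ll1+z$, so $\nu=\lambda/2$ is allowed by \eqref{GH}.
That choice shows that $H$ is bounded, so $\nu=\lambda$ is allowed. Hence $H'(z)\ll e^{-z}$, and
$H(z)=H(\infty)+O(e^{-z})$. With $c_\theta=\lambda H(\infty)\ge0$, \eqref{GH} now reads
$$b(t)=c_\theta t^{-\lambda}+O(t^{-\lambda-1}).$$
If $c_\theta$ were zero, then $\sum_{n\in\B}1/n=\int_0^\infty b(t)\,dt$ would be finite, contrary to Lemma \ref{diverge}.
So $c_\theta>0$, and \eqref{asymp} follows on taking $t=\log x$. \qed

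\end{document}
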